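\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmq}[thm]{Remark}

\begin{document}
\title{Spreading speeds in nonperiodic slowly varying media: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garnier, Giletti and Nadin studied the Fisher-KPP equation
$$\partial_t u=\partial_{xx}u+f(x,u)$$
with growth rate $f'_u(x,0)=\mu_0(\phi(x))$, where $\mu_0$ is periodic and $\phi$ increases to $+\infty$ with $\phi'\to0$. They showed that the minimal and maximal spreading speeds differ when $\phi$ is slow, and that both equal an explicit number $w_\infty$ when $\phi$ is fast. We prove both theorems using only the maximum principle and explicit comparison functions. All the lower bounds come from one cosine bump carried along a path, so that neither generalized principal eigenvalues nor homogenization are needed. The proof also requires fewer hypotheses. In particular, the two speeds differ as soon as $x\phi'(x)$ is bounded at infinity, which covers $\phi(x)=\beta\ln x$ for every $\beta>0$.
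\end{abstract}

\section{Introduction}

\subsection{Hypotheses}

Let $u$ solve
\begin{equation}\label{eq:RD}
\partial_t u=\partial_{xx}u+f(x,u)\quad\hbox{in }(0,+\infty)\times\R,
\end{equation}
with a compactly supported initial datum $u_0\not\equiv0$ such that $0\le u_0\le1$. The setting is that of \cite{GGN}. The function $f$ is locally Lipschitz in $u$, and $\C^1$ near $u=0$ uniformly in $x$. With $\mu(x):=f'_u(x,0)$, it satisfies
\begin{equation}\label{eq:KPP}
f(x,0)=0,\qquad f(x,1)\le0,\qquad f(x,s)\le\mu(x)s\quad\hbox{for }x\in\R,\ 0\le s\le1 .
\end{equation}
The growth rate has the form $\mu=\mu_0\circ\phi$, where
\begin{equation}\label{eq:medium}
\left\{\begin{array}{l}
\mu_0\hbox{ is continuous and $1$-periodic},\quad 0<m:=\min\mu_0<M:=\max\mu_0,\\[4pt]
\phi\in\C^1(\R),\quad\phi'>0,\quad\phi(x)\to+\infty\hbox{ and }\phi'(x)\to0\hbox{ as }x\to+\infty.
\end{array}\right.
\end{equation}
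Then $0<u\le1$ for $t>0$. The regularity of $f$ near $u=0$ will be used in the following form: for each $\e>0$ there is $\theta_\e\in(0,1)$ such that
\begin{equation}\label{eq:theta}
f(x,s)\ge(\mu(x)-\e)s\quad\hbox{for }x\in\R,\ 0\le s\le\theta_\e .
\end{equation}

\subsection{Definitions of the spreading speeds and earlier works}

The minimal and maximal spreading speeds of $u$ are
\begin{align*}
w_*&=\sup\Big\{c>0\ \Big|\ \liminf_{t\to+\infty}\ \inf_{0\le x\le ct}u(t,x)>0\Big\},\\
w^*&=\inf\Big\{c>0\ \Big|\ \lim_{t\to+\infty}\ \sup_{x\ge ct}u(t,x)=0\Big\}.
\end{align*}
These definitions give $w_*\le w^*$. They also show that, if $t_n\to+\infty$ and $x_n/t_n\to c>0$, then
\begin{equation}\label{eq:test}
u(t_n,x_n)\to0\ \Longrightarrow\ w_*\le c,\qquad
\liminf_{n\to+\infty} u(t_n,x_n)>0\ \Longrightarrow\ w^*\ge c .
\end{equation}

The two speeds coincide in homogeneous media \cite{AW}, and in periodic or random stationary ergodic ones \cite{GF}. For the periodic growth rate $\mu_0(x/L)$, the limit of the speed as $L\to+\infty$ was studied by Hamel, Fayard and Roques \cite{HFR} and computed in general by Hamel, Nadin and Roques \cite{HNR}. It equals
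\begin{equation}\label{eq:winf}
w_\infty:=\min_{k\ge M}\frac{k}{j(k)},\qquad\hbox{where }\ j(k):=\int_0^1\sqrt{k-\mu_0(y)}\,dy .
\end{equation}

The media (\ref{eq:medium}) were introduced by Garnier, Giletti and Nadin \cite{GGN}. For slow $\phi$, they obtained $w_*<w^*$ by comparison with two-valued growth rates. For fast $\phi$, they obtained $w_*=w^*=w_\infty$, and this is the harder result. Its proof builds approximate eigenfunctions from periodic solutions of a Hamilton-Jacobi equation, and regularizes them to estimate generalized principal eigenvalues. The lower bound on $w_*$ then follows from the spreading theorem of Berestycki and Nadin \cite{BN}, which is itself proved by homogenization. We know of no earlier proof that avoids this theory.

We replace it by an explicit subsolution, whose ingredients have all been used before. Weighing growth against the cost of motion along a path is the principle of Freidlin's approach to KPP fronts \cite{F}. Compactly supported subsolutions moving at constant speed are classical and appear in \cite{GGN}. Bouin, Henderson and Ryzhik \cite{BHR} moved such subsolutions along Hamilton-Jacobi trajectories for the cane toads equation, following a strategy they attribute to Roquejoffre. Our formula (\ref{eq:bump}) is the analytic counterpart of a martingale used by Harris and Roberts \cite{HR} for branching Brownian motion in a tube. Hamel and Nadin \cite{HN}, in their study of level sets in slowly varying media, let an exponentially small bump grow at a fixed place. They also used a sum of two exponentials as a supersolution, as we do in Section~\ref{sec:min}. Our contribution is to show that these devices, with a suitable path, give both theorems of \cite{GGN} in a stronger form. No result from the works above is assumed in the proofs.

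\section{Statement of the results}

The proofs rest on the following picture. A wide bump moving at speed $2p$ through a region where $\mu$ is almost constant has an amplitude that grows at a rate close to $\mu-p^2$. If $\phi$ is slow, such regions have a length at least comparable to their distance from the origin, and crossing one of them changes the average speed. If $\phi$ is fast, only averages over many oscillations matter. We then take $p=\sqrt{k-\mu}$, with $k$ optimal in (\ref{eq:winf}). Up to a smoothing of $\mu_0$, optimality means that the gains and losses of amplitude cancel on average, and that the mean speed is $w_\infty$.

\subsection{Slowly increasing $\phi$}

\begin{thm}\label{th:slow}
\begin{enumerate}
\item If $x\phi'(x)\to0$ as $x\to+\infty$, then
$$w_*=2\sqrt m<w^*=2\sqrt M.$$
\item If $\limsup_{x\to+\infty}x\phi'(x)<+\infty$, then $w_*<w^*$.
\end{enumerate}
\end{thm}

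This contains Theorem 2.1 of \cite{GGN}, where part 2 is proved when $1/(x\phi'(x))$ converges to a sufficiently large constant.

\subsection{Rapidly increasing $\phi$}

\begin{thm}\label{th:fast}
If $\phi\in\C^2(\R)$ and $\phi''(x)/\phi'(x)^2\to0$ as $x\to+\infty$, then
$$w_*=w^*=w_\infty .$$
\end{thm}

This contains Theorem 2.3 of \cite{GGN}, which assumes in addition that $\phi\in\C^3(\R)$, that $\phi'''/\phi'^2\to0$, and that $f(x,s)\ge\mu(x)s-Cs^{1+\gamma}$ for some $C,\gamma>0$.

\begin{rmq}{\rm
Suppose that $\phi\in\C^2(\R)$ and that $(1/\phi')'=-\phi''/\phi'^2$ has a limit in $[0,+\infty]$ as $x\to+\infty$. By l'H\^opital's rule, $1/(x\phi'(x))$ has the same limit. In this class the two theorems therefore give a criterion: $w_*=w^*$ if and only if $x\phi'(x)\to+\infty$.}
\end{rmq}

\subsection{Examples}

The formulas below prescribe $\phi$ for large $x$.

\medskip
\noindent{\bf Example 1:} $\phi(x)=\beta(\ln x)^\alpha$, with $\alpha,\beta>0$. For $\alpha<1$, the speeds are $2\sqrt m$ and $2\sqrt M$. For $\alpha=1$, they are distinct whatever the value of $\beta$, whereas \cite{GGN} requires $\beta$ to be small. For $\alpha>1$, both equal $w_\infty$.

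\medskip
\noindent{\bf Example 2:} $\phi(x)=x^\alpha$ with $0<\alpha<1$, or $\phi(x)=x/(\ln x)^\alpha$ with $\alpha>0$. Here $(1/\phi')'\to0$, so both speeds equal $w_\infty$.

\bigskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:intervals} introduces the subsolution and estimates the effect of long intervals on which $\mu$ is high or low. Theorem~\ref{th:slow} is deduced in Section~\ref{sec:slow}, and Theorem~\ref{th:fast} is proved in Section~\ref{sec:fast}.

\section{The case of long intervals}\label{sec:intervals}

From (\ref{eq:medium}), this section uses only the bounds $0<m\le\mu\le M$.

\begin{prop}\label{prop:intervals}
Let $\rho\in(0,1)$, $\lambda\in(\sqrt m,\sqrt M)$ and $b_n\to+\infty$.
\begin{enumerate}
\item If $\mu\ge\lambda^2$ on $[\rho b_n,b_n]$ for all large $n$, then
\begin{equation}\label{eq:high}
\frac1{w^*}\le\frac{\rho}{w_*}+\frac{1-\rho}{2\lambda}.
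\end{equation}
\item If $\mu\le\lambda^2$ on $[\rho b_n,b_n]$ for all large $n$, then
\begin{equation}\label{eq:low}
w_*\le2\rho\sqrt M+2(1-\rho)\lambda .
\end{equation}
\end{enumerate}
\end{prop}

\subsection{A subsolution along a path}

In the next lemma, a bump with centre $X(t)$ and amplitude $e^{A(t)}$ travels below $u$. It can be stopped at any time $s$, and it then recovers its size in a time proportional to $|A(s)|$.

\begin{lem}\label{lem:bump}
Let $0<\e\le m/4$ and $R:=\pi/(2\sqrt\e)$. Let $I$ be an interval with smallest element $t_0>0$, let $X\in\C^2(I)$ and $A\in\C^1(I)$, and put $p:=X'/2$. Assume that $|p|\le P$ for some constant $P$, that $A\le0$, and that
\begin{equation}\label{eq:cond}
A'(t)+p(t)^2+R|p'(t)|+2\e\le\mu(x)\quad\hbox{for }t\in I,\ |x-X(t)|\le R.
\end{equation}
Let $\kappa\in(0,\theta_\e]$ be such that $u(t_0,x)\ge\kappa$ for $|x-X(t_0)|\le R$. Then
$$u(t,X(s))\ge\kappa e^{-2PR}\quad\hbox{for all }s\in I\hbox{ and }t\ge s+\frac{2|A(s)|}{m}.$$
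\end{lem}

Such a $\kappa$ always exists, since $u(t_0,\cdot)$ is continuous and positive.

\medskip
\noindent{\bf Proof.} For $t\in I$ and $y:=x-X(t)\in[-R,R]$, set
\begin{equation}\label{eq:bump}
v(t,x):=\kappa e^{-PR}\,e^{A(t)-p(t)y}\cos(\sqrt\e\,y).
\end{equation}
Then $0\le v\le\kappa\le\theta_\e$. Because $X'=2p$, the sine terms in $\partial_tv$ and $\partial_{xx}v$ are equal, and (\ref{eq:cond}) and (\ref{eq:theta}) give
$$\partial_tv-\partial_{xx}v=(A'+p^2-p'y+\e)\,v\le(\mu(x)-\e)\,v\le f(x,v).$$
Moreover, $v\le u$ at $t=t_0$, and $v=0$ for $y=\pm R$. The maximum principle gives $v\le u$ for $t\in I$ and $|y|\le R$.

Now fix $s\in I$. For $t\ge s$ and $|x-X(s)|\le R$, set
$$z(t,x):=\kappa e^{-2PR}\,\min\big\{1,\,e^{A(s)+m(t-s)/2}\big\}\cos\big(\sqrt\e\,(x-X(s))\big).$$
This function takes values in $[0,\theta_\e]$, vanishes at $x=X(s)\pm R$, and satisfies $z\le v\le u$ at $t=s$. Both before and after the time $s+2|A(s)|/m$, at which the minimum becomes $1$, we have
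$$\partial_tz-\partial_{xx}z\le(m/2+\e)\,z\le(m-\e)\,z\le f(x,z).$$
The maximum principle, applied on these two time intervals in turn, gives $z\le u$. It remains to take $x=X(s)$.\hfill$\Box$

\medskip
Taking $A=0$ and $X(t)=2\sqrt{m-2\e}\,(t-1)$ on $I=[1,+\infty)$, we find that $u(t,\cdot)$ is bounded below on $[0,X(t)]$ by a positive constant independent of $t\ge1$. In the other direction, (\ref{eq:KPP}) and the maximum principle give
\begin{equation}\label{eq:global}
u(t,x)\le De^{2Mt-\sqrt M x}\quad\hbox{for }t\ge0,\ x\in\R,
\end{equation}
where $D\ge1$ is chosen so that this holds at $t=0$. As $\e$ is arbitrary, we recover the classical bounds
\begin{equation}\label{eq:apriori}
2\sqrt m\le w_*\le w^*\le2\sqrt M .
\end{equation}

\subsection{Maximal speed: proof of part 1 of Proposition \ref{prop:intervals}}

Let $0<c<w_*$, let $\e$ and $R$ be as in Lemma~\ref{lem:bump}, and put $p:=\sqrt{\lambda^2-2\e}$. By the definition of $w_*$, there is $\kappa\in(0,\theta_\e]$ such that $u(t,\cdot)\ge\kappa$ on $[0,ct]$ for all large $t$. Define
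$$s_n:=\frac{\rho b_n+2R}{c},\qquad t_n:=s_n+\frac{(1-\rho)b_n-2R}{2p}.$$
For large $n$, the path $X(t):=\rho b_n+R+2p(t-s_n)$ goes from $\rho b_n+R$ to $b_n-R$ during $I=[s_n,t_n]$. Thus (\ref{eq:cond}) holds with $A=0$. Since $[X(s_n)-R,X(s_n)+R]\subset[0,cs_n]$, Lemma~\ref{lem:bump} gives
$$u(t_n,b_n-R)\ge\kappa e^{-2pR}.$$
The right-hand side does not depend on $n$. By (\ref{eq:test}),
$$\frac1{w^*}\le\lim_{n\to+\infty}\frac{t_n}{b_n-R}=\frac\rho c+\frac{1-\rho}{2p}.$$
Letting $c\to w_*$ and $\e\to0$ proves (\ref{eq:high}).\hfill$\Box$

\subsection{Minimal speed: proof of part 2 of Proposition \ref{prop:intervals}}\label{sec:min}

Let $n$ be large, and put $a_n:=\rho b_n$ and $s_n:=a_n/(2\sqrt M)$. On $[s_n,+\infty)\times[a_n,b_n]$, the function
$$\overline u(t,x):=De^{-\lambda(x-a_n-2\lambda(t-s_n))}+De^{2Mt-\sqrt M\,b_n}$$
satisfies $\partial_t\overline u-\partial_{xx}\overline u\ge\lambda^2\overline u\ge\mu\overline u$. At $x=a_n$, its first term is at least $1$. At $t=s_n$, its first term dominates $u$, by (\ref{eq:global}) and $\lambda<\sqrt M$. At $x=b_n$, its second term dominates $u$, again by (\ref{eq:global}). Since $\partial_tu-\partial_{xx}u\le\mu u$, it follows that $u\le\overline u$. We evaluate this inequality at
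$$t_n:=\frac{b_n-\sqrt{b_n}}{2\sqrt M},\qquad x_n:=a_n+2\lambda(t_n-s_n)+\sqrt{b_n}.$$
One has $x_n/b_n\to\rho+(1-\rho)\lambda/\sqrt M\in(\rho,1)$. Hence $t_n>s_n$ and $a_n<x_n<b_n$ for large $n$, and
$$u(t_n,x_n)\le De^{-\lambda\sqrt{b_n}}+De^{-\sqrt{Mb_n}}\to0 .$$
As $x_n/t_n\to2\rho\sqrt M+2(1-\rho)\lambda$, inequality (\ref{eq:low}) follows from (\ref{eq:test}).\hfill$\Box$

\section{The distinct spreading speeds case}\label{sec:slow}

Let $\beta>0$ be such that $x\phi'(x)\le\beta$ for large $x$, and let $\lambda\in(\sqrt m,\sqrt M)$. By continuity, there are $\delta>0$ and $y^\pm\in\R$, depending only on $\mu_0$ and $\lambda$, such that
$$\mu_0\ge\lambda^2\ \hbox{ on }[y^+-\delta,y^+],\qquad\mu_0\le\lambda^2\ \hbox{ on }[y^--\delta,y^-].$$
Put $\rho:=e^{-\delta/\beta}$ and, for large integers $n$, $b_n^\pm:=\phi^{-1}(y^\pm+n)$. Then $b_n^\pm\to+\infty$ and, for large $n$,
$$0<\phi(b_n^\pm)-\phi(\rho b_n^\pm)\le\int_{\rho b_n^\pm}^{b_n^\pm}\frac\beta x\,dx=\delta .$$
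Thus $\mu\ge\lambda^2$ on $[\rho b_n^+,b_n^+]$ and $\mu\le\lambda^2$ on $[\rho b_n^-,b_n^-]$. By Proposition~\ref{prop:intervals}, both (\ref{eq:high}) and (\ref{eq:low}) hold with this $\rho\in(0,1)$.

\subsection{Proof of part 1 of Theorem \ref{th:slow}}

Here we may let $\beta\to0$ with $\lambda$ fixed, so that $\rho\to0$. Inequalities (\ref{eq:high}) and (\ref{eq:low}) become $w_*\le2\lambda\le w^*$. This holds for every $\lambda\in(\sqrt m,\sqrt M)$, and (\ref{eq:apriori}) completes the proof.\hfill$\Box$

\subsection{Proof of part 2 of Theorem \ref{th:slow}}

Inequality (\ref{eq:low}), for any one value of $\lambda$, shows that $w_*<2\sqrt M$. We can therefore choose a new $\lambda\in(\sqrt m,\sqrt M)$ with $2\lambda>w_*$. For this value, (\ref{eq:high}) gives $1/w^*<1/w_*$.\hfill$\Box$

\section{The unique spreading speed case}\label{sec:fast}

We now assume the hypotheses of Theorem~\ref{th:fast}. Fix $0<\e\le m/4$, put $R:=\pi/(2\sqrt\e)$, and choose a $1$-periodic function $\nu\in\C^2(\R)$ with $|\nu-\mu_0|\le\e$. Both bounds on the speeds will come from a single function $q$, built from $\nu$. It is the decay rate of the supersolution, and half the speed of the subsolution.

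\subsection{Construction of the decay rate}

The hypothesis on $\phi''$ is used only in the following lemma.

\begin{lem}\label{lem:average}
If $g$ is continuous and $1$-periodic, then
$$\frac1x\int_0^xg(\phi(y))\,dy\to\int_0^1g(y)\,dy\quad\hbox{as }x\to+\infty.$$
\end{lem}

\noindent{\bf Proof.} After subtracting a constant, we may assume that $g$ has mean zero. It then has a bounded primitive $G$. The function $h:=1/\phi'$ satisfies $h'\to0$, hence $h(x)=o(x)$. An integration by parts gives
$$\int_0^xg(\phi)=\int_0^x(G\circ\phi)'\,h=\Big[G(\phi)\,h\Big]_0^x-\int_0^xG(\phi)\,h'=o(x),$$
as claimed.\hfill$\Box$

\begin{lem}\label{lem:k}
There exist $k>\max\nu$ and $c>0$ such that
\begin{equation}\label{eq:kc}
\int_0^1\sqrt{k-\nu(y)}\,dy=\frac kc,\qquad\int_0^1\frac{dy}{2\sqrt{k-\nu(y)}}=\frac1c,
\end{equation}
and
\begin{equation}\label{eq:close}
\sqrt{1-\e/m}\;w_\infty\le c\le\sqrt{1+\e/m}\;w_\infty .
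\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $N:=\max\nu>0$ and $J(\ell):=\int_0^1\sqrt{\ell-\nu}$. The function $J(\ell)/\ell$ is continuous on $[N,+\infty)$, positive for $\ell>N$, and tends to $0$ at infinity. It therefore attains its maximum at some $k\ge N$, and we define $c=c(\nu)$ by
$$\frac1{c(\nu)}:=\max_{\ell\ge N}\frac{J(\ell)}{\ell}=\frac{J(k)}k .$$
As $\nu$ is $\C^2$, one has $N-\nu(y)=O((y-y_0)^2)$ near a maximum point $y_0$. By monotone convergence,
$$J'(\ell)=\int_0^1\frac{dy}{2\sqrt{\ell-\nu(y)}}\to+\infty\quad\hbox{as }\ell\to N^+ .$$
So $J(\ell)/\ell$ is increasing near $N$, and $k>N$. The derivative of $J(\ell)/\ell$ thus vanishes at $k$, that is, $J'(k)=J(k)/k=1/c$. This is (\ref{eq:kc}).

The definition of $c(\cdot)$ applies to any positive continuous $1$-periodic function, and $c(\mu_0)=w_\infty$. Increasing $\nu$ reduces both $J$ and the range of $\ell$, so $c(\cdot)$ is nondecreasing. Rescaling $\ell$ gives $c(\alpha\mu_0)=\sqrt\alpha\,c(\mu_0)$ for $\alpha>0$. Now (\ref{eq:close}) follows from $(1-\e/m)\mu_0\le\nu\le(1+\e/m)\mu_0$.\hfill$\Box$

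\medskip
With these $k$ and $c$, define
$$q(x):=\sqrt{k-\nu(\phi(x))},\qquad Q(x):=\int_0^xq(y)\,dy .$$
The function $q$ is $\C^1$, and $0<\sqrt{k-\max\nu}\le q\le\sqrt k$. By Lemma~\ref{lem:average} and (\ref{eq:kc}),
\begin{equation}\label{eq:asymp}
Q(x)\sim\frac{kx}{c}\quad\hbox{and}\quad\int_0^x\frac{dy}{2q(y)}\sim\frac xc\quad\hbox{as }x\to+\infty .
\end{equation}
Since $\phi'\to0$ and $\mu_0$ is uniformly continuous, there is $\xi>0$ such that
\begin{equation}\label{eq:slowvar}
(1+2R\sqrt k)\,|q'(x)|\le\e\quad\hbox{and}\quad\sup_{|y|\le R}|\mu(x+y)-\mu(x)|\le\e\quad\hbox{for all }x\ge\xi .
\end{equation}

\subsection{Upper bound for the spreading speed}

Let $\overline u(t,x):=Ke^{(k+2\e)t-Q(x)}$, where $K$ is so large that $\overline u(0,\cdot)\ge u_0$ and $\overline u(0,\xi)\ge1$. For $x\ge\xi$, (\ref{eq:slowvar}) gives
$$\partial_t\overline u-\partial_{xx}\overline u=(k+2\e-q^2+q')\,\overline u=\big(\nu(\phi(x))+2\e+q'\big)\,\overline u\ge\mu(x)\,\overline u .$$
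By (\ref{eq:KPP}) and the maximum principle, $u\le\overline u$ on $[0,+\infty)\times[\xi,+\infty)$. Let $c'>(1+2\e/k)\,c$. As $Q$ is increasing, (\ref{eq:asymp}) yields, as $t\to+\infty$,
$$\sup_{x\ge c't}u(t,x)\le\overline u(t,c't)=Ke^{(k+2\e-kc'/c)\,t+o(t)}\to0 .$$
Hence $w^*\le(1+2\e/k)\,c$. Since $k>m/2$, we obtain
\begin{equation}\label{eq:upper}
w^*\le(1+4\e/m)\,c .
\end{equation}

\subsection{Lower bound on the spreading speed}

We apply Lemma~\ref{lem:bump} on $I=[1,+\infty)$ to the path defined by
$$X'=2q(X),\qquad X(1)=\xi .$$
It is of class $\C^2$ and increases from $\xi$ to $+\infty$. Since $t-1=\int_\xi^{X(t)}dy/(2q(y))$, the two relations (\ref{eq:asymp}) give
$$X(t)\sim ct\quad\hbox{and}\quad Q(X(t))\sim kt\quad\hbox{as }t\to+\infty .$$
For a constant $B$, set
$$A(t):=(k-5\e)\,t-Q(X(t))-B.$$
Then $A(t)=-5\e t+o(t)$, so we can fix $B$ such that $A\le0$ on $I$.

Let us check (\ref{eq:cond}). Here $p=q(X)\in(0,\sqrt k]$, $p'=2q(X)q'(X)$ and $A'=k-5\e-2p^2$. By (\ref{eq:slowvar}), $R|p'|\le\e$ and, for $|x-X(t)|\le R$,
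$$A'+p^2+R|p'|+2\e\le k-p^2-2\e=\nu(\phi(X))-2\e\le\mu(X)-\e\le\mu(x).$$
Lemma~\ref{lem:bump} therefore provides $\eta>0$ such that
$$u(t,X(s))\ge\eta\quad\hbox{for all }s\ge1\hbox{ and }t\ge T(s):=s+\frac{2|A(s)|}{m}.$$

Let $0<c'<c/(1+10\e/m)$. Since $T(s)\sim(1+10\e/m)\,s$ and $X(s)\sim cs$, there is $s_1\ge1$ such that $T(s)\le X(s)/c'$ for all $s\ge s_1$. Every $x\ge X(s_1)$ equals $X(s)$ for some $s\ge s_1$, so
$$u(t,x)\ge\eta\quad\hbox{whenever }X(s_1)\le x\le c't .$$
On the fixed interval $[0,X(s_1)]$, the solution stays bounded away from $0$ as $t\to+\infty$, because $w_*>0$ by (\ref{eq:apriori}). Thus $w_*\ge c'$, and so $w_*\ge c/(1+10\e/m)$.

Together with (\ref{eq:upper}) and (\ref{eq:close}), this gives
$$\frac{\sqrt{1-\e/m}}{1+10\e/m}\;w_\infty\ \le\ w_*\ \le\ w^*\ \le\ (1+4\e/m)\sqrt{1+\e/m}\;w_\infty .$$
Letting $\e\to0$ proves Theorem~\ref{th:fast}.\hfill$\Box$

\end{document}
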